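\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\vg}{Var}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\leJ}{\le_{\cJ}}
\newcommand{\geJ}{\ge_{\cJ}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Subsemigroups of finitely related semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite semigroup is inherently non-finitely related if it does not embed into any finite semigroup whose term functions are determined by finitely many relations.
We characterize this property for aperiodic-by-group semigroups, a class that contains all aperiodic, inverse, and orthodox semigroups.
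Such a semigroup embeds into a finitely related one if and only if the regular $\mathcal D$-classes of each of its principal right ideals are subsemigroups.
This condition is necessary for arbitrary finite semigroups.
We also show that every inherently nonfinitely based finite semigroup is inherently non-finitely related.
The two properties coincide for aperiodic-by-group monoids, while an $11$-element semigroup separates them in general.
\end{abstract}

\maketitle

\section{Introduction}

The term functions of a finite algebra are the operations that preserve all subalgebras of its finite powers.
The algebra is \emph{finitely related} if finitely many of these relations suffice.
In a congruence modular variety this happens exactly for the algebras with few subpowers~\cite{AMM14,Bar18}.
In particular, every finite group is finitely related.
For arbitrary finite algebras the property is undecidable~\cite{Mor19}.

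All alphabets in this paper are finite, and so are all semigroups other than free ones.
Let $X$ be an alphabet and $T$ a semigroup.
An \emph{assignment} $a\in T^X$ extends to a homomorphism $X^+\to T$, and $a(w)$ is the \emph{value} of the word $w$.
The \emph{term function} induced by $w$ is the map $T^X\to T$, $a\mapsto a(w)$.
We write $\vg T$ for the variety generated by $T$.

Davey, Jackson, Pitkethly, and Szab\'o~\cite{DJPS11} proved finite relatedness for commutative and for nilpotent semigroups, Mayr~\cite{May13} for Clifford semigroups, and Dolinka~\cite{Dol18} for bands.
Mayr also showed that the $6$-element Brandt monoid $B_2^1$ is not finitely related.
Steindl~\cite{Ste22} found a nilpotent monoid that is not finitely related and deduced that the property does not pass to subsemigroups or quotients.
Glasson~\cite{Gla24} and O.~Sapir~\cite{Sap25} gave many further examples.
Glasson showed that finite relatedness can even alternate infinitely often along a chain of varieties.

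The finite basis property is similarly unstable, but it has a robust obstruction.
A semigroup is \emph{inherently nonfinitely based} if it lies in no finitely based locally finite variety, and M.~Sapir~\cite{Sap87a,Sap87b} described all such finite semigroups.
Mayr~\cite{May13} proposed to look for the analogous obstruction to finite relatedness.
A semigroup $S$ is \emph{inherently non-finitely related} if no finite semigroup $T$ with $S\in\vg T$ is finitely related.
By~\cite[Theorem~2.11]{DJPS11} finite relatedness depends only on the generated variety.
So if $T$ is finitely related and $S\in\vg T$, then $S\times T$ is finitely related and contains a copy of $S$.
Hence $S$ is inherently non-finitely related if and only if it embeds into no finitely related semigroup.
Glasson~\cite{Gla24} proved that no nilpotent monoid has this property and recorded the existence of an example as an open problem.

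We consider the following questions.
\begin{itemize}
\item Which semigroups embed into finitely related semigroups?
\item Are there obstructions to such an embedding that do not involve the Brandt monoid?
\item How are inherently non-finitely related and inherently nonfinitely based semigroups connected?
\end{itemize}

\section{Results}

A function $f\colon T^X\to T$ is \emph{$k$-local} if on any $k$ points it agrees with some term function.
This means that $f$ preserves all subsemigroups of $T^k$.
We thus have the following standard criterion.

\begin{lma}\label{lma:local}
A semigroup is finitely related if and only if, for some $k\in\N$, all its $k$-local functions are term functions.
\end{lma}

Let $\DS$ be the class of semigroups whose regular $\mathcal D$-classes are subsemigroups.
Our results concern the condition
\begin{equation}\tag{R}\label{R}
\text{the principal right ideal $cS^1$ belongs to $\DS$ for every $c\in S$.}
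\end{equation}
Write $x^\omega$ for the idempotent power of $x$.
By Lemma~\ref{lma:symmetry}, condition~\eqref{R} is equivalent to
\begin{equation}\label{eq:identity}
\bigl((xyxz)^\omega\,xy\,(xyxz)^\omega\bigr)^\omega=(xyxz)^\omega\quad\text{for all }x,y,z\in S.
\end{equation}
A monoid satisfies~\eqref{R} if and only if it belongs to $\DS$.

A semigroup is \emph{aperiodic} if its subgroups are trivial.
We call $S$ \emph{aperiodic-by-group} if there are a finite group $G$ and a subsemigroup $R$ of $S\times G$ that projects onto $S$ such that $\{s\mid (s,1)\in R\}$ is aperiodic.
Besides the aperiodic semigroups, this class contains all semigroups whose idempotents form a subsemigroup~\cite{BMR90} and all block groups~\cite{HMPR91}.

\begin{thm}\label{thm:embedding}
Every aperiodic-by-group semigroup $S$ that satisfies~\eqref{R} embeds into a finitely related semigroup.
The latter can be chosen aperiodic if $S$ is aperiodic, and a monoid if $S$ is a monoid.
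\end{thm}

Condition~\eqref{R} is necessary without any assumption on the subgroups.

\begin{thm}\label{thm:obstruction}
Every finitely related semigroup satisfies~\eqref{R}.
\end{thm}

Since~\eqref{eq:identity} passes to subsemigroups, we obtain our main result.

\begin{cor}\label{cor:main}
An aperiodic-by-group semigroup is inherently non-finitely related if and only if it violates~\eqref{eq:identity}.
For these semigroups the property is therefore decidable in polynomial time.
\end{cor}

The \emph{local monoids} of $T$ are the monoids $gTg$ for idempotents $g\in T$.
A word is an \emph{isoterm} for $T$ if no other word induces the same term function.
The \emph{Zimin words} are $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$.

\begin{thm}[\cite{Sap87a,Sap87b}]\label{thm:sapir}
A semigroup is inherently nonfinitely based if and only if all Zimin words are isoterms for it, and if and only if one of its local monoids is inherently nonfinitely based.
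The monoid $B_2^1$ is inherently nonfinitely based.
\end{thm}

Each of these semigroups is also an obstruction to finite relatedness.

\begin{thm}\label{thm:infb}
Every inherently nonfinitely based finite semigroup is inherently non-finitely related.
\end{thm}

\begin{cor}\label{cor:monoids}
For an aperiodic-by-group monoid $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is inherently non-finitely related.
\item $M\notin\DS$.
\item $B_2^1\in\vg M$.
\item $M$ is inherently nonfinitely based.
\end{enumerate}
\end{cor}

We return to the questions from the introduction.
Corollary~\ref{cor:main} answers the first one for aperiodic-by-group semigroups.
For example, the submonoids of finitely related aperiodic monoids are exactly the aperiodic monoids in $\DS$, which form the well-known class $\mathbf{DA}$.
This class contains all $\cJ$-trivial and all $\mathcal R$-trivial monoids, so Glasson's theorem on nilpotent monoids is a special case.
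For the other two questions, Lemma~\ref{lma:example} gives an $11$-element aperiodic semigroup that is inherently non-finitely related but not inherently nonfinitely based.
Its variety does not contain $B_2^1$.

There are inherently nonfinitely based monoids in $\DS$~\cite{Sap87b,Jac02}.
So by Theorem~\ref{thm:infb} the hypothesis `aperiodic-by-group' cannot be dropped from Theorem~\ref{thm:embedding}.
We do not obtain a classification of all finite semigroups.
Our theorems leave open the semigroups that satisfy~\eqref{R} and are neither aperiodic-by-group nor inherently nonfinitely based.

\section{Proofs}

We write $[n]$ for $\{1,\dots,n\}$.
In each proof, $\omega$ is a positive integer such that all $\omega$-th powers in the semigroups at hand are idempotent.
We abbreviate $x^{2\omega-1}$ by $x^{-1}$; this is the inverse of $x$ if $x$ lies in a subgroup.
When an assignment is fixed, we often denote a word and its value by the same symbol.

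We write $x\leJ y$ if $x\in S^1yS^1$, and $H_e$ for the maximal subgroup at an idempotent $e$.
On a local monoid, $\leJ$ is the restriction of the relation on the whole semigroup.
The submonoid generated by a subset $B$ of a monoid is $\gen B$.
The minimal ideal of a semigroup $N$ is completely simple.
So for $p,q$ in this ideal,
\begin{equation}\label{eq:kernel}
pN^1q\text{ is a group},\qquad p(up)^\omega=p,\qquad (qu)^\omega q=q\qquad(u\in N^1).
\end{equation}
The Brandt semigroup $B_2$ consists of the zero matrix and the matrix units $E_{\alpha\beta}$ with $\alpha,\beta\in\{0,1\}$.
The class $\DS$ is closed under divisors and finite direct products, and it has the following properties.

\begin{lma}[{\cite[Section~8.1]{Alm94}, \cite[Lemma~4, Corollary~5]{GSV23}}]\label{lma:DS}
Let $S$ be a semigroup.
\begin{enumerate}
\item If $S\in\DS$ and $e\in S$ is idempotent, then the elements $x\geJ e$ form a subsemigroup, and $exe\in H_e$ for each of them.
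\item $S\notin\DS$ if and only if $B_2$ divides $S\times S$.
\item Some local monoid of $S$ is not in $\DS$ if and only if $B_2^1$ divides $S\times S$.
\end{enumerate}
\end{lma}

We use~(1) without further mention, and also the following consequence.
In a member of $\DS$, an idempotent $b_1\dotsm b_n$ lies in the minimal ideal of the semigroup generated by $b_1,\dots,b_n$.

\begin{lma}\label{lma:symmetry}
For $c\in S$ the conditions $cS^1\in\DS$, $cS\in\DS$, and $Sc\in\DS$ are equivalent.
Moreover,~\eqref{R} is equivalent to~\eqref{eq:identity}.
\end{lma}

\begin{proof}
If a subsemigroup $R$ of $cS^1\times cS^1$ maps onto $B_2$, then so does $R\cdot R\subseteq cS\times cS$.
Thus the first two conditions are equivalent.

Let $\pi_1=((xy)^\omega x(xy)^\omega)^\omega$ and $\pi_2=(xy)^\omega$.
The equation $\pi_1=\pi_2$ holds in $\DS$ and fails in $B_2$, so it defines $\DS$.
This gives the last statement.
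For $u,v\in S$ we have $c\,\pi_i(uc,vc)=\pi_i(cu,cv)\,c$.
So $cS\in\DS$ implies $c\,\pi_1(uc,vc)=c\,\pi_2(uc,vc)$.
Since $(ucvc)^\omega\in Sc$ is a left identity for both $\pi_i(uc,vc)$, these two elements are equal.
Hence $Sc\in\DS$.
The converse is dual.
\end{proof}

We begin with the embedding theorem, for which we rephrase Lemma~\ref{lma:local}.

\begin{lma}\label{lma:queries}
Let $T$ be a semigroup and $k\in\N$.
Suppose that for each alphabet $X$ there is a set of functions on $X^+$, called \emph{queries}, with the following properties:
\begin{enumerate}
\item For each query there is $a\in T^X$ such that $a(w)$ determines the answer for $w$.
\item For each $a\in T^X$ there are at most $k$ queries whose answers for $w$ determine $a(w)$.
\item If an answer is prescribed for each query, and any $k$ of these answers are correct for some word, then all of them are correct for one word.
\end{enumerate}
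Then $T$ is finitely related.
\end{lma}

\begin{proof}
Let $f$ be $(k+1)$-local.
For each query fix $a$ as in~(1) and prescribe the answer determined by $f(a)$.
By~(3) some word $w$ has all these answers.
Given any $a\in T^X$, choose a word $v$ that agrees with $f$ at $a$ and at the assignments fixed for the queries in~(2).
Then $f(a)=a(v)=a(w)$.
\end{proof}

When we verify~(3), we say that a fact holds \emph{by consistency} if it follows because a bounded number of the prescribed answers are correct for a common word.
The bound will not depend on $X$, and $k$ is chosen to exceed it.

Let $A_2$ be the semigroup $\{0,1\}^2\cup\{\mathbf 0\}$ with zero $\mathbf 0$, where $(i,j)(i',j')$ is $\mathbf 0$ if $j=i'=1$ and $(i,j')$ otherwise.
For $A,B\subseteq X$ consider the following \emph{tests} on a word.
Is the first letter in $A$?
Is the last letter in $A$?
Is there a factor in $AB$?
Each test is decided by one assignment in $A_2$.
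For the third, send $x$ to $(i,j)$, where $i=1$ if and only if $x\in B$, and $j=1$ if and only if $x\in A$.
Conversely, the value under any assignment in $A_2$ is determined by five tests.

Fix a group $G$.
Write $u\sim v$ if the words $u,v$ induce the same term function on $A_2\times G$.
This means that they have the same first letter, last letter, factors of length~$2$, and term function on $G$.

\begin{lma}\label{lma:A2G}
$A_2\times G$ is finitely related.
\end{lma}

\begin{proof}
The queries are the tests and the values under assignments in $G$.
We only need to verify Lemma~\ref{lma:queries}(3).
The answer to a test for a union of two sets is the disjunction of the answers for these sets.
So by consistency the answers to all tests are those given by a first letter $x_0$, a last letter $x_1$, and a set $E$ of words of length~$2$.
Regard $E$ as the edge set of a digraph whose vertex set $X_0$ consists of $x_0$, $x_1$, and the ends of the edges.
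We write walks as words of vertices.

Call $C\subseteq X_0$ \emph{closed} if no edge leaves $C$.
Then three tests force a word to lie in $(X_0\setminus C)^*C^*$.
By consistency the closed sets form a chain, and each nonempty proper closed set contains $x_1$, omits $x_0$, and is entered by exactly one edge.
Thus the strong components can be listed as $C_1,\dots,C_r$ so that $x_0\in C_1$, $x_1\in C_r$, and the only edges between components are single edges from $C_i$ to $C_{i+1}$.

Since $G$ is finitely related~\cite{AMM14}, the answers for assignments in $G$ form an element $\gamma$ of the finite group $F$ of term functions $G^X\to G$.
Let $\gamma_i$ arise from $\gamma$ by setting all letters outside $C_i$ to $1$.
By consistency $\gamma$ does not depend on letters outside $X_0$, and we can split off one component at a time to get $\gamma=\gamma_1\dotsm\gamma_r$.
Fix $i$, and let $v$ and $v'$ be the vertices at which $C_i$ is entered and left, with $v=x_0$ if $i=1$ and $v'=x_1$ if $i=r$.
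It suffices to find a walk from $v$ to $v'$ that uses all edges of $C_i$ and induces $\gamma_i$.

We use Schreier rewriting.
The possibly empty words $p$ for which $pv$ is a walk starting at $v$ induce a subgroup $H$ of $F$.
For $x\in C_i$, the words $p$ for which $px$ is a walk starting at $v$ induce elements of a single right coset $K_x$ of $H$, because there is a walk from $x$ back to $v$.
For each edge $xy$ in $C_i$ we have $K_xx=K_y$.
Choose a representative $t(K)$ of each right coset $K$, with $t(H)=1$, and put
\[ x^\sharp=t(K_x)\,x\,t(K_xx)^{-1}\in H. \]
We claim that substituting $x^\sharp$ for each $x\in C_i$ turns $\gamma_i$ into $\gamma_i\,t(K_{v'}v')^{-1}$.

Fix a point $a\in G^X$.
By telescoping, the corresponding equality at $a$ holds for every word over $C_i$ that begins with $v$, ends with $v'$, and has no factor $xy$ with $t(K_xx)(a)\ne t(K_y)(a)$.
The last condition is enforced by at most $|G|^2$ tests.
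A bounded number of further tests ensure that the letters from $C_i$ form one factor, which begins with $v$ and ends with $v'$.
So the claim holds by consistency.

It follows that $\gamma_i\in K_{v'}v'$.
Every walk from $v$ to $v'$ induces an element of this coset.
Take one that uses all edges of $C_i$ and precede it by a suitable closed walk at $v$.
\end{proof}

We refine $\sim$ by means of rankers, a device from the theory of $\mathbf{DA}$~\cite{STV02,WI09}.
A word $w=w_1\dotsm w_n$ has the \emph{cuts} $0,\dots,n$.
For $0<i<n$ the cut $i$ has the \emph{label} $w_iw_{i+1}$.
A \emph{ranker} is a program that starts at the left or at the right end and performs a sequence of moves.
A \emph{move} is given by a direction and sets $A,B\subseteq X$.
It goes to the nearest cut strictly in this direction whose label lies in $AB$.
If there is none, the ranker is undefined on $w$.

Fix $d\in\N$ and consider only rankers with at most $d$ moves.
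The cuts at which they end are \emph{marked}, and they divide $w$ into nonempty \emph{pieces}.
Write $w\equiv w'$ if $w$ and $w'$ have equally many pieces and corresponding pieces are related by $\sim$.
Induction on the number of moves shows the following.
\begin{equation}\label{eq:replace}
\parbox{0.85\textwidth}{Let $w=u_1\dotsm u_r$ and $w'=u_1'\dotsm u_r'$ with $u_i\sim u_i'$, and let no marked cut of $w$ lie inside a factor $u_i$. Then each ranker is undefined on both words or ends at corresponding boundaries between the factors. In particular, $w\equiv w'$.}
\end{equation}

\begin{lma}\label{lma:ranker}
There is a finitely related semigroup $T$ whose identities are exactly the pairs $w\equiv w'$.
It is aperiodic if $G$ is trivial.
\end{lma}

\begin{proof}
First we show that $w\equiv w'$ implies $p\varphi(w)q\equiv p\varphi(w')q$ for every homomorphism $\varphi\colon X^+\to Y^+$ and all $p,q\in Y^*$.
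Let $w=w_1\dotsm w_n$.
Divide the cuts of $p\varphi(w)q$ into blocks $0,\dots,n$.
For $0<i<n$, block $i$ consists of the cuts at the left end of or inside $\varphi(w_{i+1})$.
Blocks $0$ and $n$ consist of the remaining cuts before the right end of $\varphi(w_1)$ and from the right end of $\varphi(w_n)$ on, respectively.

For $0<j<n$ the labels in block $j$ depend only on the label of $j$.
So if a move leads from block $i$ to such a block $j\ne i$, then one move in $w$ leads from $i$ to $j$.
Hence all marked cuts of $p\varphi(w)q$ lie in blocks of marked cuts of $w$.
Factorize $p\varphi(w)q$ at all cuts of these blocks, and do the same for $w'$.
Apart from corresponding single letters, we get one factor for each piece $xu$, where $x\in X$ and $u\in X^*$.
It consists of the last letter of $\varphi(x)$ followed by $\varphi(u)$, and its $\sim$-class depends only on that of $xu$.
So~\eqref{eq:replace} applies.

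Let $|Y|=2^{4d}|A_2\times G|$ and $T=Y^+/{\equiv}$.
The number of pieces of a word over $Y$ is bounded, so $T$ is finite.
By the above, every pair $w\equiv w'$ is an identity of $T$.
For trivial $G$ we have $x^{2d+2}\equiv x^{2d+3}$, so $T$ is aperiodic in this case.

For rankers $r,r'$ and $a\in(A_2\times G)^X$ we define a query $(r,r',a)$.
If both rankers are defined and $r$ ends strictly to the left of $r'$, the answer is the value under $a$ of the factor between them.
Otherwise the answer is $\bot$.
By~\eqref{eq:replace}, two words have the same answers to all queries if and only if they are related by $\equiv$.
A query involves at most $4d$ subsets of $X$ and one assignment.
So it is a query about the image of the word under some map $X\to Y$.
This proves Lemma~\ref{lma:queries}(1) and shows that $T$ has no further identities.
For $a\in T^X$, the value $a(w)$ depends only on the $\equiv$-class of the word $a(w_1)\dotsm a(w_n)$ over the alphabet $T$.
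There are boundedly many queries over this alphabet, and each of them is also a query about $w$.
This proves~(2).

For~(3) we build a word from a linear order, as in~\cite{Ste22,Gla24}.
The prescribed answers say which rankers are defined and how they compare.
By consistency this is a linear preorder.
Let $r_0<\dots<r_n$ represent its classes, where $r_0$ and $r_n$ are the two ends.
For each $i\in[n]$ the answers to the queries $(r_{i-1},r_i,a)$ form a function of $a$.
For large $k$, consistency and Lemma~\ref{lma:A2G} show that this function is induced by a word $u_i$.
Let $w=u_1\dotsm u_n$.
If $r,r'$ are in the classes of $r_i,r_j$ with $i<j$, then by consistency and induction the prescribed answer to $(r,r',a)$ is $a(u_{i+1}\dotsm u_j)$.

It remains to show that each ranker behaves on $w$ as prescribed.
Let $r$ do so, and let $r'$ be $r$ followed by a move to the right with sets $A,B$.
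If $r$ is undefined, so is $r'$.
Otherwise the following holds in every word.
If $r'$ is undefined, then no factor in $AB$ lies between $r$ and the right end.
If $r'$ is defined, then no factor in $AB$ lies between $r$ and $r'$, the letter before $r'$ is in $A$, and the letter after it is in $B$.
These are statements about boundedly many answers, so they hold for the prescribed ones.
Thus $r'$ behaves on $w$ as prescribed.
Moves to the left are dual.
\end{proof}

\begin{lma}\label{lma:localmonoids}
If $T$ is finitely related, then so is the direct product $M$ of its local monoids.
\end{lma}

\begin{proof}
Let $k\ge2$ be as in Lemma~\ref{lma:local} for $T$, and let $f\colon M^X\to M$ be $k$-local.
Then $f$ acts componentwise, say by $f_g$ on $gTg$.
The function that sends $(y,x_1,\dots,x_n)$ to $f_g(gx_1g,\dots,gx_ng)$, where $g=y^\omega$, is $k$-local on $T$.
So it is induced by a word.
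Deleting $y$ from this word yields a word that induces $f$.
If nothing remains, then $f$ is constantly $1$, $M$ is a group, and $x_1^\omega$ induces $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $R\le S\times G$ witness that $S$ is aperiodic-by-group, with $G$ trivial if $S$ is aperiodic.
We consider words over the alphabet $S$.
If two of them have the same term function on $G$ and their values $h,h'$ lie in one subgroup of $S$, then $h=h'$.
Indeed, lifting the letters to $R$ gives $(h,g),(h',g)\in R$, and hence $(hh'^{-1},1)\in R$.

We show that for large $d$, words $w\equiv w'$ over $S$ have the same value.
By~\eqref{eq:replace} it suffices to replace one piece $u$ of $w$ by a word $u'\sim u$.
If $u$ is a letter, then $u'=u$.
Otherwise let $I_0$ be the set of cuts inside $u$.
For $j\le d$ let $I_j\supseteq I_0$ be the maximal interval of cuts in which no ranker with at most $d-j$ moves ends.
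Let $E_j$ be the set of labels in $I_j$.
For $j\ge1$, the first and the last occurrence in $I_j$ of each label are reached with at most $d-j+1$ moves.
So each label in $E_{j-1}$ occurs in $I_j$ on both sides of $I_{j-1}$.

The chain $E_0\subseteq E_1\subseteq\dotsb$ increases at most $|S|^2$ times, so it has a long constant stretch $E$.
Thus $w$ has a factor $PuQ$ which is a walk in the digraph with edge set $E$, where $P$ and $Q$ each contain many disjoint subwalks through all edges.
Their number tends to infinity with $d$.
In particular, the digraph is strongly connected.

Call a word $v$ a \emph{loop at $x$} if $v$ begins with $x$ and $vx$ is a walk.
The values of the loops at $x$ form a subsemigroup $L_x$ of $xS^1$, so $L_x\in\DS$.
Fix a vertex $c$.
Every sufficiently long product in $S$ has consecutive terms with an idempotent product.
Hence $P$ has a factor $vc$ through all edges, where $v$ is a loop at $c$ with idempotent value $e$.
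We claim that
\begin{equation}\label{eq:minimal}
\text{$e$ lies in the minimal ideal of $L_c$.}
\end{equation}
The argument is of the kind used for the locality of $\DS$~\cite{JT95}.
Call a walk \emph{absorbed} if it is a factor of a loop at $c$ with value $e$.
All edges are absorbed.
Suppose $\pi x$ and $x\pi'$ are absorbed.
Choose such loops $v_1xv_2$ and $v_3xv_4$, where $v_1$ ends with $\pi$ and $v_4$ begins with $\pi'$.
Let
\[ \alpha=xv_2v_1,\qquad \beta=xv_4v_3,\qquad \rho=(\alpha\cdot xv_2v_3\cdot\beta\cdot xv_4v_1)^\omega. \]
The word $v_1\rho xv_2$ is a product of the two chosen loops, so its value is $e$.
In $L_x$ we have $\rho=(\rho\alpha\beta\rho)^\omega$, and $\alpha\beta$ contains $\pi x\pi'$.
So $\pi x\pi'$ is absorbed.
By induction every walk is absorbed, which proves~\eqref{eq:minimal}.

Similarly $Q$ contains a loop $v'$ at $c$ whose value is in the minimal ideal of $L_c$.
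So $w$ has a factor $vpuqv'$, where $puq$ and $pu'q$ are loops at $c$.
By~\eqref{eq:kernel} the values of $vpuqv'$ and $vpu'qv'$ lie in one subgroup.
By the first paragraph they are equal.

We proved that $S\in\vg T$ for the semigroup $T$ of Lemma~\ref{lma:ranker}.
Thus $S$ embeds into the finitely related semigroup $S\times T$.
If $S$ is a monoid, apply Lemma~\ref{lma:localmonoids} to $S\times T$.
\end{proof}

The proof of Theorem~\ref{thm:obstruction} has two parts.
The first treats the local monoids.
We construct an irreversible process which looks reversible under any bounded number of assignments.

\begin{lma}\label{lma:LDS}
All local monoids of a finitely related semigroup $T$ belong to $\DS$.
\end{lma}

\begin{proof}
Suppose not.
Then $B_2^1\in\vg T$ by Lemma~\ref{lma:DS}.
Let $k$ be as in Lemma~\ref{lma:local} and $F=T^k$.

We use Petri nets of the following kind.
There is a finite set of \emph{places}, and a \emph{state} says which of them are full and which are empty.
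Each letter empties some places and fills some others.
It can be applied only if the former are full and the latter are empty.
A \emph{walk} is a word together with a state to which it can be applied.
The action of a word on one place is described by its value under the assignment in $B_2^1$ that sends the letters filling this place to $E_{01}$, those emptying it to $E_{10}$, and all others to $1$.
So words with the same term function on $T$ act in the same way on states.

Choose $m$ such that $B^m=B^{2m}$ for all subsets $B\subseteq F$ under setwise multiplication.
Let $K\in\N$ be a number that will be determined below from $F$ alone.
Put $D=K+1$ and $N=|F|^2(2K+2mD)$.
Our net has three \emph{registers}, and register $r$ has the places $(r,0),\dots,(r,N)$.
The \emph{level} of a state is the triple of the numbers of full places in the registers.
For $i\in[N]$ there are two \emph{mixing letters}: $x_{ri}$ empties $(r,0)$ and fills $(r,i)$, and $y_{ri}$ does the opposite.

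The remaining places are the vertices of a control digraph, and we consider only states in which exactly one vertex is full.
The remaining letters are its edges, called \emph{control letters}.
Each of them empties its source, fills its target, and fills or empties one place $(r,0)$.
The digraph consists of four internally disjoint paths: a closed path $p$ at a vertex $o$, a closed path $q$ at a vertex $o'$, a path $z$ from $o$ to $o'$, and a path $z'$ from $o'$ to $o$.
They change the level in unit steps as follows.
\begin{itemize}
\item $p$ adds $(D,-D,1)$, and $q$ adds $(-D,D,0)$.
\item $z$ subtracts $mD$ from register~$1$, adds it back, and subtracts $m$ from register~$3$.
\item $z'$ subtracts $2mD$ from register~$2$ and adds it back.
\end{itemize}
Mixing letters connect any two states with the same vertex and level.
Let $s_0,s_1$ be states at $o$ with levels $\ell_0=(K,K+2mD,K)$ and $\ell_1=\ell_0+(0,0,m)$.
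We claim that
\begin{equation}\label{eq:oneway}
\text{no word leads from $s_1$ to $s_0$.}
\end{equation}
The control letters of such a word would form a product of rounds $p^jzq^{j'}z'$, followed by a power of $p$.
Suppose a round starts with $K$ and $K+2mD$ in the first two registers.
Since $K<D$, the path $z$ requires $j\ge m$, the path $q^{j'}$ requires $j'\le j$, and $z'$ requires $j'\ge j$.
So the round restores these two registers and does not decrease the third.
This proves~\eqref{eq:oneway}.

Let $\lambda=p^mzq^mz'$ and $\lambda'=p^{2m}zq^{2m}z'$.
Then $\lambda$ leads from level $\ell_i$ to itself for $i=0,1$, and $\lambda'$ leads from $\ell_0$ to $\ell_1$.
In these three cases all levels on the way are \emph{safe}, by which we mean that their coordinates lie between $K$ and $K+2mD$.
A mixing walk is \emph{universal} if it contains every mixing walk of length at most $K$ with its vertex and level.
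A walk $w_0c_1w_1\dotsm c_nw_n$ is \emph{admissible} with \emph{control word} $c_1\dotsm c_n$ if the $c_i$ are control letters, the $w_i$ are universal mixing walks, and all levels are safe.

Now fix an assignment $a$ in $F$.
For $i\in[N]$ the \emph{colour} of $(r,i)$ is $(r,a(x_{ri}),a(y_{ri}))$.
In each register choose a colour class with at least $2K+2mD$ places and call it the \emph{reservoir}.
A state is \emph{tidy} if its level is safe and all its full register places lie in the reservoirs.
We claim that $K$ can be chosen so that the following holds.
\begin{equation}\label{eq:short}
\parbox{0.85\textwidth}{Let $w$ be a walk between tidy states with at most one control letter. From every tidy state (at the source of this letter, if there is one) there is a walk of length at most $K$ with the same value and control letter as $w$, after which all full register places again lie in the reservoirs.}
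\end{equation}
A \emph{pattern} is like a walk, but it does not specify which reservoir places are used and obeys the rules only at the other register places.
These must be empty at its beginning and its end.
Fix the colours of the reservoirs, the value of the control letter and its action on the registers, and an element $g\in F$.
The number of possible choices depends only on $F$.
The existence of a pattern with value $g$ then depends only on the vector in $\N_0^{3|F|^2}$ that counts the non-reservoir places of each colour.
It is preserved when this vector increases.
By Dickson's lemma there are finitely many minimal vectors for which such a pattern exists.
Choose one pattern for each of them, and let $K$ bound the lengths of all patterns chosen.
In a tidy state each reservoir has at least $K$ full and $K$ empty places, so every pattern of length at most $K$ can be executed.
This proves~\eqref{eq:short}.

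By~\eqref{eq:short} the values of nonempty mixing walks between tidy states form a semigroup, and each of them can be realized from every tidy state.
Let $\eta$ be an idempotent in its minimal ideal.
From every tidy state there is a universal mixing walk with value $\eta$ to a tidy state.
Indeed, follow a walk with value $\eta$, then a closed universal walk with some value $\rho$, and then a walk with value $(\eta\rho\eta)^{-1}$.

For a control letter $c$ let $\Phi(c)$ be the set of all $\eta g\eta$, where $g$ is the value of a walk between tidy states with the single control letter $c$.
Extend $\Phi$ multiplicatively to control words.
By the choice of $m$ we have $\Phi(\lambda)=\Phi(\lambda')$.
We need two facts.
\begin{enumerate}
\item Every admissible walk with control word $C$ is part of a walk with value in $\Phi(C)$.
To see this, extend it by mixing letters so that it begins and ends with a walk of value $\eta$ between tidy states.
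Each of its universal walks also contains such a walk, whose value we write as $\eta\eta$.
\item For $i=0,1$, every element of $\Phi(\lambda^n)$ is the value of an admissible walk with control word $\lambda^n$ that starts at level $\ell_i$.
To obtain it, alternate universal walks of value $\eta$ with walks given by~\eqref{eq:short}.
\end{enumerate}

Admissibility does not depend on $a$, and there are finitely many assignments and values.
So for $i=0,1$ there is a closed admissible walk $u_i$ at $s_i$, whose control word is a power of $\lambda$, with the following property.
For every assignment in $F$, the value of every admissible walk that starts at level $\ell_i$ and has a power of $\lambda$ as its control word is the value of a factor of $u_i$.
Let $t$ be an admissible walk from $s_0$ to $s_1$ with control word $\lambda'$.
Put $e_i=u_i^\omega$ and $\sigma=e_0te_1$.

By~(1) and~(2), every assignment $a$ in $F$ satisfies $a(\sigma)\geJ a(e_0),a(e_1)$ in the semigroup $a(X^+)$, where $X$ is the alphabet of the net.
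Hence $a(e_0)\mathrel{\mathcal R}a(\sigma)\mathrel{\mathcal L}a(e_1)$ there.
So $a(X^+)$ contains an element $f(a)$ with
\[ f(a)\in a(e_1)Fa(e_0),\qquad a(\sigma)f(a)=a(e_0),\qquad f(a)a(\sigma)=a(e_1). \]
These conditions determine each coordinate of $f(a)$ from the corresponding coordinate of $a$.
They therefore define a $k$-local function on $T$, which is induced by a word $w$.
Now $\sigma w$ and $e_0$ have the same term function on $T$.
Thus $w$ leads from $s_1$ to $s_0$, contradicting~\eqref{eq:oneway}.
\end{proof}

For the second part we need a property of words.
Let $M$ be a monoid.
A word $w(\bar z,c,y)$ in variables $\bar z,c,y$ is \emph{stable} for $M$ if the following holds for all values of $\bar z$ and all $m_1,\dots,m_n,t\in M$.
With $\sigma=m_1\dotsm m_n$, the element
\[ w\bigl(\bar z,\ \sigma t,\ (\sigma\tau)^\omega\bigr) \]
is the same for all $\tau\in\gen{m_1,\dots,m_n}$.

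\begin{lma}\label{lma:stable}
Suppose $T$ is finitely related and violates~\eqref{R}.
Let $M$ be the product of its local monoids.
Then every word $w$ that is stable for $M$ satisfies the identity
\begin{equation}\label{eq:stable}
w(\bar z,c,c^\omega)\approx w(\bar z,c,1)\quad\text{in }M.
\end{equation}
\end{lma}

\begin{proof}
We may replace $T$ by $T\times T$.
By Lemmas~\ref{lma:DS} and~\ref{lma:symmetry} there is then $b\in T$ such that $B_2$ divides both $bT$ and $Tb$.
Choose $r_{\alpha\beta},r'_{\alpha\beta}\in T$ such that $br_{\alpha\beta}$ and $r'_{\alpha\beta}b$ are preimages of $E_{\alpha\beta}$ in these two divisions.
Let $k$ be as in Lemma~\ref{lma:local} and $N>|T|^{k+1}$.

We define a digraph with vertices $(A,j)$, where $A\subseteq[N]$ and $j\in[N]$.
There is an edge from $(A,j)$ to $(B,l)$, labelled by the two-letter word $x_{AB}y_{jl}$, if the statements $j\in A$, $j\in B$, $l\in B$ are all true or all false.
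This gives two strongly connected components: $U$, where $j\in A$, and $V$, where $j\notin A$.
Their \emph{base points} are $([N],1)$ and $(\emptyset,1)$.
Add an edge $s$ from the base point of $V$ to that of $U$, an edge $t$ in the other direction, and a loop at the base point of $V$ for each variable in $\bar z$.
We identify walks with their labels.

Let $e_U$ be the $\omega$-th power of a closed walk in $U$ at the base point such that, for every assignment in $T$, the value of every walk in $U$ is the value of a factor of $e_U$.
Define $e_V$ in the same way, without using the added loops.
Let $\sigma=e_Vse_U$.

Fix an assignment $a$ in $T$.
Partition the indices $j\in[N]$ according to $a(y_{jj})$, and call a class \emph{large} if it has more than $|T|$ elements.
Let $j\in A$ and $j'\notin A$ lie in one large class.
A \emph{shortcut} of type $(A,j,j')$ is a word
\[ \tau=e_U\,\pi\,(x_{AA}y_{jj})^\omega\,\pi'\,e_V, \]
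where $\pi$ is a walk in $U$ from the base point to $(A,j)$ and $\pi'$ is a walk in $V$ from $(A,j')$ to the base point.
Its \emph{hub} is the idempotent $h=a(x_{AA}y_{jj})^\omega=a(x_{AA}y_{j'j'})^\omega$.
Let $w_\tau$ arise from $w$ by substituting $e_Vze_V$ for each $z$ in $\bar z$, $\sigma te_V$ for $c$, and $(\sigma\tau)^\omega$ for $y$.
We claim that
\begin{equation}\label{eq:shortcut}
\text{$a(w_\tau)$ is the same for all shortcuts $\tau$.}
\end{equation}

First consider two shortcuts with the same hub $h$.
Since $h\geJ e_U,e_V$, we can write $e_U=\alpha\beta$ and $e_V=\alpha'\beta'$ with $\alpha\in e_UTh$, $\beta\in hTe_U$, $\alpha'\in e_VTh$, and $\beta'\in hTe_V$.
The map $u\mapsto\beta'u\alpha'$ embeds the semigroup $e_VTe_V$ into $hTh$.
It sends $\sigma te_V$ to $\tilde\sigma\tilde t$ and $(\sigma\tau)^\omega$ to $(\tilde\sigma\tilde\tau)^\omega$, where
\[ \tilde\sigma=\beta'\sigma\alpha,\qquad \tilde t=\beta t\alpha',\qquad \tilde\tau=(\beta\pi h)(h\pi'\alpha'). \]
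As $\alpha\beta\pi h$ is the value of a walk in $U$, we have $\beta\pi h\geJ e_U\geJ\beta\alpha$.
Similarly $h\pi'\alpha'\geJ\beta'\alpha'$.
Therefore $\tilde\sigma=(\beta'\alpha')^2\tilde\sigma(\beta\alpha)^2$ can be written as a product in $hTh$ in which the two factors of $\tilde\tau$ occur, for both shortcuts.
By stability the two values $a(w_\tau)$ are equal.

So each type has a well-defined value.
Suppose a walk in $U$ from $(A,j)$ to $(B,l)$ and a walk in $V$ from $(A,j')$ to $(B,l')$ have the same value.
Then the types $(A,j,j')$ and $(B,l,l')$ have the same value.
Indeed, a shortcut can pass through both hubs and change from $U$ to $V$ at either of them.
The walks $x_{AB}y_{jj}$ and $x_{AB}y_{j'j'}$ now show that the value depends only on the pair $(j,j')$.

For disjoint pairs $(j,j')$ and $(l,l')$ take $A=B=\{j,l\}$.
The pairs have the same value if they lie in one class, because the hubs agree.
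They also have the same value if $a(y_{jl})=a(y_{j'l'})$.
A large class has at least six elements, so any two pairs in it are disjoint from a third and have the same value.
Given two large classes, choose $|T|+1$ disjoint pairs $(j,l)$ with $j$ in the first class and $l$ in the second.
Two of them have the same $a(y_{jl})$.
This proves~\eqref{eq:shortcut}.

Let $f(a)$ be the value in~\eqref{eq:shortcut}.
By the choice of $N$ any $k$ assignments have a common shortcut.
So $f$ is $k$-local and is induced by a word $W$.
We claim that
\begin{equation}\label{eq:walk}
\text{$W$ is a closed walk at the base point of $V$.}
\end{equation}
Send all $x_{AB}$ to $br_{01}$, all $y_{jl}$ to $br_{10}$, and the other letters to $br_{00}$.
The image of $w_\tau$ in $B_2$ is $E_{00}$, and hence so is that of $W$.
Thus $W$ is a product of pairs $x_{AB}y_{jl}$ and single letters from $s,t,\bar z$.

Next fix $n\in[N]$ and let $\delta$ be the indicator function of $\{n\}$.
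Assign
\[ y_{jl}\mapsto r_{\delta(j)\delta(l)},\qquad
x_{AB}\mapsto\begin{cases}br_{00}b&\text{if }n\in A\mathbin{\triangle}B,\\ b&\text{otherwise,}\end{cases} \]
and send the single letters to $br_{\delta(1)\delta(1)}$.
Since $\{n\}$ is a class, every shortcut has $j,j'\ne n$.
So $w_\tau$, and hence $W$, has the image $E_{\delta(1)\delta(1)}$.
As $n$ is arbitrary, the indices of the letters $y_{jl}$ in $W$ match up from $1$ to $1$, the single letters occur at index $1$, and $j\notin A\mathbin{\triangle}B$ in every pair $x_{AB}y_{jl}$.

Finally fix $C\subseteq[N]$ and let $\delta$ be the indicator function of $\{C\}$.
Assign
\[ x_{AB}\mapsto r'_{\delta(A)\delta(B)},\qquad
y_{jl}\mapsto\begin{cases}br'_{00}b&\text{if $C$ separates $j$ from $l$,}\\ b&\text{otherwise,}\end{cases} \]
and send a single letter leading from $(A,1)$ to $(B,1)$ to $r'_{\delta(A)\delta(B)}b$.
As before we see that the sets in $W$ match up from $\emptyset$ to $\emptyset$, and that $B$ does not separate $j$ from $l$ in any pair $x_{AB}y_{jl}$.
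This proves~\eqref{eq:walk}.

Now let $g\in T$ be idempotent and give $\bar z$ and $c$ values in $gTg$.
Send all $x_{AB}$ and $y_{jl}$ to $g$, and send $(s,t)$ either to $(c,g)$ or to $(g,c)$.
By~\eqref{eq:walk}, $s$ and $t$ occur in $W$ only in factors $sut$ with $u$ a walk in $U$.
So $W$ has the same value under both assignments.
The two values of $f$ are $w(\bar z,c,c^\omega)$ and $w(\bar z,c,g)$.
Thus~\eqref{eq:stable} holds in every local monoid.
\end{proof}

To find stable words we use nested contexts.
A pair $(P,Q)$ of possibly empty words has \emph{depth $d$ over} a set $A$ of letters if $P$ has a suffix $P_d\dotsm P_1$ and $Q$ has a prefix $Q_1\dotsm Q_d$ with the following property.
Both $P_i$ and $Q_i$ contain all letters in $A$ and all letters of $P_j$ and $Q_j$ for $j<i$.
Put $p_i=P_i\dotsm P_1$ and $q_i=Q_1\dotsm Q_i$.
We call $i\in[d]$ \emph{good} for an assignment if the values of $p_i$ and $q_i$ lie in the minimal ideal of the monoid generated by the values of the letters of $p_iq_i$.

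\begin{lma}\label{lma:depth}
Let $M\in\DS$ be a monoid.
If $d$ is large enough in terms of $M$, then every pair of depth $d$ has a good index for every assignment in $M$.
\end{lma}

\begin{proof}
The set of values of the letters of $p_iq_i$ increases with $i$.
So it equals a fixed set $B$ on a long interval $j\le i\le j'$.
For $j<i\le j'$ the letters of $P_i$ have exactly the values in $B$.
Some product of consecutive such $P_i$ is idempotent and thus lies in the minimal ideal of $\gen B$.
The same holds for the $Q_i$.
Hence $j'$ is good.
\end{proof}

\begin{lma}\label{lma:violation}
Let $M\in\DS$ be a monoid that is not a group.
Then $M$ or its dual has a stable word that violates~\eqref{eq:stable}.
\end{lma}

\begin{proof}
In the definition of stability, all idempotents $(\sigma\tau)^\omega$ lie in the minimal ideal of $N=\gen{m_1,\dots,m_n}$.
So they are $\cJ$-equivalent, and they are $\cJ$-above every idempotent $e\leJ\sigma$.

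Case~1, there are $\cJ$-equivalent idempotents $e,b$ with $ebe\ne e$.
Write $y*u=(yuy)^\omega$ and define words
\[ w_0(y)=u_0yu_0,\qquad w_h(y)=w_{h-1}(y*u_h)\,w_{h-1}(y*u_h')^{-1}. \]
A \emph{chain} assigns idempotents to $u_0,u_1,u_1',\dots,u_h,u_h'$ such that $u_0\leJ\dots\leJ u_h$ and $u_i'\mathrel{\cJ}u_i$.
Take a chain with $h\ge1$ and an idempotent $y\geJ u_h$.
Then $y*u_h$ and $y*u_h'$ are $\cJ$-equivalent to $u_h$, and $w_h(y)\in H_{u_0}$.
If $y\mathrel{\cJ}u_h$, then $y*u_h=y=y*u_h'$, and so $w_h(y)=u_0$.
By induction,
\[ w_h(y)\ne u_0\quad\text{implies}\quad u_1<_{\cJ}\dots<_{\cJ}u_h<_{\cJ}y. \]
For $u_0=u_1'=e$ and $u_1=b$ we have $w_1(1)\ne u_0$.
So there is a largest $h\ge1$ such that $w_h(1)\ne u_0$ for some chain.
Since always $w_{h+1}(1)=u_0$, every chain satisfies
\begin{equation}\label{eq:invariant}
w_h(y)=w_h(y')\quad\text{for all $\cJ$-equivalent idempotents }y,y'\geJ u_h.
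\end{equation}
Let $\Pi_i=cz_hz_h'\dotsm z_iz_i'$ for $i\in[h]$, and $\Pi_0=\Pi_1$.
Let $w$ arise from $w_h(y)$ by substituting $z_i*\Pi_i$ for $u_i$ and $z_i'*\Pi_i$ for $u_i'$.
Under every assignment these words form a chain with $u_h\leJ c$.
So $w$ is stable by~\eqref{eq:invariant}.
Now assign to the $z_i,z_i'$ a chain with $w_h(1)\ne u_0$, and let $c=u_h$.
The substitution reproduces this chain.
Hence $w(\bar z,c,1)\ne u_0=w(\bar z,c,c^\omega)$.

Case~2, $ebe=e$ for all $\cJ$-equivalent idempotents $e,b$.
For $m,m'\geJ e$ the element $b=m'(emm'e)^{-1}m$ is an idempotent that is $\cJ$-equivalent to $e$.
The equation $ebe=e$ gives
\begin{equation}\label{eq:hom}
emm'e=(eme)(em'e).
\end{equation}
If all idempotents of $M$ are central, then the word $y$ is stable and violates~\eqref{eq:stable}.
So assume they are not.
Say that $d\ge0$ is \emph{attained} if there are $c,x\in M$ and a pair $(P,Q)$ of words over the alphabet $M$, of depth $d$ over $\{c,x\}$, such that
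\[ Pc^\omega xQ\ne Pxc^\omega Q\quad\text{in }M. \]
Then $0$ is attained.
Large $d$ are not attained.
Indeed, let $i$ be good by Lemma~\ref{lma:depth}, and put $p=p_i$, $q=q_i$, $e=p^\omega$.
For $u\in\gen{c,x}$ we get $puq=p(eue)(qe)^\omega q$ from~\eqref{eq:kernel} and~\eqref{eq:hom}.
Moreover $ec^\omega xe=exe=exc^\omega e$ by~\eqref{eq:hom}.

Let $d$ be the largest number attained, by $c,x,P,Q$ say.
One side of the inequality differs from $Pc^\omega xc^\omega Q$.
Up to duality we can assume $Pc^\omega xc^\omega Q\ne Pxc^\omega Q$.
Regard the elements of $M$ as variables and let
\[ w=P\,y\,xc^\omega Q. \]
This word violates~\eqref{eq:stable}.

To show that $w$ is stable, replace $c$ by the word $m_1\dotsm m_nt$ and each other variable in $P,Q,x$ by its value.
Denote the results by hats.
The pair $(\hat Pm_1\dotsm m_n,\ \hat x\hat c^{\,\omega}\hat Q)$ has depth $d+1$ over $\{m_1,\dots,m_n\}$.
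This remains true if we append words in the $m_i$ at its inner ends.
Let $\theta$ be the congruence on $N$ that relates $v,v'$ if
\[ \hat P\sigma\,uvu'\,\hat x\hat c^{\,\omega}\hat Q=\hat P\sigma\,uv'u'\,\hat x\hat c^{\,\omega}\hat Q\quad\text{for all }u,u'\in N. \]
By the maximality of $d$, each $m_i^\omega$ is central in $N/\theta$.
So their product $\eta$ is a central idempotent, and the minimal ideal of $N/\theta$ is a group with identity $\eta$.
Write $(\sigma\tau)^\omega=\sigma\bar\sigma$ with $\bar\sigma=\tau(\sigma\tau)^{2\omega-1}$.
Modulo $\theta$, the element $\bar\sigma$ lies in this group and is the inverse of $\sigma\eta$.
Thus its $\theta$-class does not depend on $\tau$, and $w$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose $T$ is finitely related and violates~\eqref{R}.
By Lemma~\ref{lma:symmetry} the same holds for its dual.
By Lemma~\ref{lma:LDS} the product $M$ of the local monoids of $T$ lies in $\DS$.
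It is not a group, since otherwise~\eqref{eq:identity} would hold in $T$.
Now Lemmas~\ref{lma:stable} and~\ref{lma:violation} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infb}]
Suppose an inherently nonfinitely based semigroup lies in $\vg T$ for a finitely related $T$.
Then $T$ is inherently nonfinitely based as well.
Let $M$ be the product of its local monoids.
By Lemmas~\ref{lma:localmonoids} and~\ref{lma:LDS} and Theorem~\ref{thm:sapir}, $M$ is finitely related, lies in $\DS$, and has all Zimin words as isoterms.
Let $k$ be as in Lemma~\ref{lma:local} for $M$, and let $d$ be as in Lemma~\ref{lma:depth} for $M^k$.
We will construct more $k$-local functions than words can account for.

For a word $u$ let $V_0(u)=u$ and $V_{i+1}(u)=V_i(u)\,t_{i+1}V_i(u)$ with new letters $t_i$.
Put $V(u)=V_{2d}(u)$.
The word $V_{i+2}(u)$ contains four copies of $V_i(u)$.
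By always choosing the second, we obtain a factorization $V(u)=PuQ$ in which $(P,Q)$ has depth $d$ over the letters of $u$.
Moreover,
\begin{equation}\label{eq:isoterm}
\text{$V(y_1\dotsm y_n)$ is an isoterm for $M$.}
\end{equation}
Indeed, the substitution $y_i\mapsto y_iZ_{i-1}(y_1,\dots,y_{i-1})$, with $Z_0$ empty, turns it into a Zimin word.
This substitution is injective since it extends to an automorphism of the free group.

A \emph{probe} consists of words $e(\bar z)$, $\kappa(\bar z,y)$, $\kappa'(\bar z,y)$ with two properties.
First, $e$ is the $\omega$-th power of a word that contains all of $\bar z$.
Second, there is a \emph{witness}, which consists of values of $\bar z$ and an idempotent $b\in\gen{\bar z}$ such that
\[ e\,\kappa(\bar z,1)\,e\ne e\,\kappa'(\bar z,1)\,e,\qquad \kappa(\bar z,b)=\kappa'(\bar z,b). \]
The \emph{weight} of the probe is the least size of $\gen{\bar z}$ among all assignments in $M$ with $\kappa\ne\kappa'$.

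There is a probe of weight at least~$2$.
By~\eqref{eq:isoterm} the words $V(y_1)=Py_1Q$ and $Py_1^{\omega+1}Q$ differ under some assignment.
By Lemma~\ref{lma:depth} and~\eqref{eq:kernel} we get $p,x,q\in M$ such that $pxq$ and $px^{\omega+1}q$ are distinct elements of one subgroup.
Take $\bar z=(p,x,q)$, $e=(pxq)^\omega$, $\kappa=pxyq$, $\kappa'=px^{\omega+1}yq$, and $b=x^\omega$.

Fix a probe of maximal weight.
For $n\in\N$ and a set $\mathcal B$ of pairs $i<j$ in $[n]$ define
\[ \beta=(e\,y_1\dotsm y_n\,e)^\omega,\qquad
\gamma=\beta\prod_{(i,j)\in\mathcal B}\bigl(\beta\,\kappa(\bar z,y_iy_j)\,\beta\bigr)\bigl(\beta\,\kappa'(\bar z,y_iy_j)\,\beta\bigr)^{-1}. \]
Under every assignment,
\begin{equation}\label{eq:degenerate}
\beta=e\ \text{ if all }y_i\in\gen{\bar z},\qquad \gamma=\beta\ \text{ if $|\gen{\bar z}|$ is less than the weight.}
\end{equation}
For words $p,q$ let
\[ \mu(p,q)=(p\gamma q)(p\beta q)^{-1}(peq). \]
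Write $V(ey_1\dotsm y_n)=PeQ$, where $(P,Q)$ has depth $d$ over $\bar z,y_1,\dots,y_n$.
For $i\in[d]$ let $W_i$ arise from $PeQ$ by replacing the factor $p_ieq_i$ by $\mu(p_i,q_i)$.
We claim that
\begin{equation}\label{eq:coherent}
a(W_i)=a(W_j)\quad\text{whenever $i<j$ are good for the assignment $a$.}
\end{equation}

Suppose not.
Write $p=p_i$, $q=q_i$, $p_j=p'p$, and $q_j=qq'$.
Then $p'\mu(p,q)q'$ and $\mu(p'p,qq')$ have different values under $a$.
By~\eqref{eq:kernel} both lie in the group whose identity is the value of $\hat e=(p_jq_j)^\omega$.
Let $\bar z'$ list the letters of $p_jq_j$, and let $y$ be a new letter.
Put $\Pi=pqy$, $\Pi'=p_jq_jy$, and
\begin{gather*}
\hat p=p(\Pi p)^\omega,\quad \hat q=y(q\Pi)^\omega q,\quad \hat p'=(p'\hat p\,\Pi')^\omega p',\quad \hat q'=q'(\Pi'\hat qq')^\omega,\\
\hat\kappa=\hat p'\mu(\hat p,\hat q)\hat q',\qquad \hat\kappa'=\mu(\hat p'\hat p,\hat q\hat q').
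\end{gather*}
Under $a$ with $y=1$, the words $\hat p,\hat q,\hat p'\hat p,\hat q\hat q'$ have the values of $p,q,p'p,qq'$ by~\eqref{eq:kernel}.
So there $\hat e\hat\kappa\hat e\ne\hat e\hat\kappa'\hat e$.

Under an arbitrary assignment, $\hat p$ and $\hat q$ lie in the minimal ideal of the monoid generated by the letters of $\Pi$.
The same holds for $\hat p'\hat p$, $\hat q\hat q'$, and $\Pi'$.
So both occurrences of $\mu$ are computed in groups, and $\hat\kappa=\hat\kappa'$ whenever $\gamma=\beta$ or $ey=\beta y$.
In particular, $\hat\kappa=\hat\kappa'$ for $y=\beta$.
Thus $\hat e,\hat\kappa,\hat\kappa'$ form a probe in the variables $\bar z',y$.
If $\hat\kappa\ne\hat\kappa'$, then by~\eqref{eq:degenerate} the size of $\gen{\bar z}$ is at least the old weight, and $\gen{\bar z'}$ is strictly larger than $\gen{\bar z}$.
This contradicts the maximality of the weight and proves~\eqref{eq:coherent}.

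Let $f_{\mathcal B}(a)=a(W_i)$ for any good $i$.
An index that is good for an assignment in $M^k$ is good for each coordinate.
So $f_{\mathcal B}$ is $k$-local and is induced by a word $W_{\mathcal B}$.
If all variables in $\bar z$ are $1$, then $\gamma=\beta$, and $f_{\mathcal B}$ agrees with $V(y_1\dotsm y_n)$.
By~\eqref{eq:isoterm}, $W_{\mathcal B}$ arises from $V(y_1\dotsm y_n)$ by inserting words in $\bar z$ at its $4^d(n+1)$ cuts.
Hence there are at most $C^{4^d(n+1)}$ functions $f_{\mathcal B}$, where $C$ is the number of functions induced on $M$ by possibly empty words in $\bar z$.

On the other hand, $f_{\mathcal B}$ determines $\mathcal B$.
Give $\bar z$ the values of the witness, send $y_i$, $y_j$, and all $t_l$ to $1$, and send the other $y_l$ to $b$.
Then $\beta=e$, and the value of $f_{\mathcal B}$ is $P\gamma Q$.
It determines $\gamma$, since $eP\gamma Qe=(ePe)\gamma(eQe)$ in $H_e$.
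Finally, $\gamma\ne e$ if and only if $(i,j)\in\mathcal B$.
So $2^{\binom n2}\le C^{4^d(n+1)}$ for all $n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monoids}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ follow from Theorem~\ref{thm:embedding}, Lemma~\ref{lma:DS}, Theorem~\ref{thm:sapir}, and Theorem~\ref{thm:infb}, respectively.
\end{proof}

\begin{lma}\label{lma:example}
Let $S$ consist of the zero matrix, the nine $3\times3$ matrix units $E_{ij}$, and $c=E_{12}+E_{23}$.
Then
\begin{enumerate}
\item $S$ is an aperiodic semigroup that is inherently non-finitely related.
\item $S$ is not inherently nonfinitely based, and $B_2^1\notin\vg S$.
\end{enumerate}
\end{lma}

\begin{proof}
Every product of two elements of $S$ is zero or a matrix unit, so $S$ is a semigroup.
Its local monoids are the semilattices $\{0\}$ and $\{0,E_{ii}\}$.
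Thus $S$ is aperiodic, and~(2) follows from Theorem~\ref{thm:sapir}.
The right ideal $cS^1$ contains $c$ and $cE_{31}=E_{21}$.
Their product is the idempotent $e=E_{11}$, but $ece=0$.
So $cS^1\notin\DS$, and~(1) follows from Corollary~\ref{cor:main}.
\end{proof}

\end{document}
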